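\documentclass[12pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{Maximum Sidon subsets of sparse random sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. Kohayakawa, Lee, R\"odl and Samotij found the order of magnitude of the largest Sidon subset of the binomial random set $[n]_p$ for $p$ between $n^{-2/3}$ and $n^{-1/3-\varepsilon}$, leaving its asymptotic value undetermined. We solve this problem for $n^{-2/3}\ll p\le n^{-7/12}$. 1) We prove that the maximum size is $(1+o(1))(8n\ln(pn^{2/3})/\sigma)^{1/3}$, where $\sigma=0.5746\ldots$ is the minimum of $\|\psi*\psi\|_2^2$ over probability densities $\psi$ on $[0,1]$. 2) We show that all Sidon subsets of nearly maximum size have the same limit shape, and that this shape is not uniform. The proofs combine a second moment argument with the logarithmic asymptotics of the number of Sidon sets of a given size up to order $(n\ln n)^{1/3}$, which we obtain using entropy, Fourier analysis and a weighted greedy process.

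\section{Introduction}
\label{sc:intro}

A set $S$ of integers is a \emph{Sidon set} if the sums $a+b$, where $a\le b$ belong to $S$, are pairwise distinct. Equivalently, no non-zero integer has two representations as a difference of elements of $S$. For a finite set $A\subset\mathbb{Z}$, we write $\mathrm{F}(A)$ for the maximum size of a Sidon subset of $A$.

The random set $[n]_p$ contains each element of $[n]:=\{1,\ldots,n\}$ independently with probability $p$. We are interested in $\mathbf{F}:=\mathrm{F}([n]_p)$. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$. We write $a\ll b$ for $a=o(b)$, and $\tO(a)$ for $O(a\ln^{C}n)$ with a constant $C$. For a finitely supported $g\colon\mathbb{Z}\to\mathbb{R}$, we set $\tilde g(x)=g(-x)$ and $\widehat g(\xi)=\sum_xg(x)e^{2\pi i\xi x}$. Norms of $\widehat g$ are taken over one period.\\

The classical results of Erd\H{o}s and Tur\'an~\cite{ET} and Singer~\cite{Singer} give $\mathrm{F}([n])=(1+o(1))\sqrt n$. Cameron and Erd\H{o}s~\cite{CE} asked for the number of Sidon subsets of $[n]$. Kohayakawa, Lee, R\"odl and Samotij~\cite{KLRS} showed that it is $2^{O(\sqrt n)}$, and Saxton and Thomason~\cite{ST} proved the lower bound $5^{(1/2+o(1))\sqrt n}$, which was recently matched by Yang~\cite{Yang}. The paper~\cite{KLRS} also bounds the number of Sidon sets of a given size, and deduces that $\mathbf{F}=n^{1/3+o(1)}$ on the whole \emph{plateau} $n^{-2/3}\le p\le n^{-1/3}$. These results were extended to higher dimensions by Lee~\cite{Lee}, and to $B_h$-sets by Dellamonica, Kohayakawa, Lee, R\"odl and Samotij~\cite{DKLRS}. As far as we know, the asymptotic value of $\mathbf{F}$ has not been determined anywhere on the plateau.\\

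Our answer involves the constant
$$
\sigma:=\inf\left\{\|\psi*\psi\|_2^2\colon\ \psi\text{ is a probability density on }[0,1]\right\},
$$
whose study goes back to Green~\cite{Green}. The uniform density gives the value $2/3$, which is not optimal: the estimates of White~\cite{White} show that $0.57463<\sigma<0.57465$.

For a probability measure $\phi$ on $[0,1]$, let $\widehat\phi(u)=\int e^{2\pi iux}d\phi(x)$ and
$$
Q_M(\phi):=\int_{-M}^M|\widehat\phi(u)|^4du,\qquad 0<M\le\infty.
$$
If $\phi$ has a density $\psi$, then $Q_\infty(\phi)=\|\psi*\psi\|_2^2$. Let $\dist(\phi,\phi')$ be the supremum of $|\int g\,d\phi-\int g\,d\phi'|$ over $1$-Lipschitz functions $g$. This distance metrises weak convergence. We need the following facts about $\sigma$. Close relatives of them, for signed functions, appear in~\cite{White}, and we give a proof in Section~\ref{sc:auxiliary}.

\begin{lemma}\label{lm:sigma}
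\begin{enumerate}
\item There is a unique probability measure $\phi_*$ on $[0,1]$ with $Q_\infty(\phi_*)=\sigma$. For every $\delta>0$, there is a finite $M$ such that $Q_M(\phi)>\sigma+1/M$ whenever $\dist(\phi,\phi_*)\ge\delta$.
\item Every $g\colon[n]\to[0,\infty)$ satisfies $n\|g*g\|_2^2\ge\sigma\|g\|_1^4$.
\item For every $\sigma'>\sigma$, there is $B$ such that, for all large $n$, some probability vector $f$ on $[n]$ satisfies $f\le B/n$ everywhere and $f*f*\tilde f\le\sigma'/n$ on the support of $f$.
\end{enumerate}
\end{lemma}

We state our results on the size and the shape of maximum Sidon subsets in Sections~\ref{sc:intro_size} and~\ref{sc:intro_shape}. Section~\ref{sc:intro_counting} presents the counting results behind them and describes the proofs.

\subsection{Size of maximum Sidon subsets}
\label{sc:intro_size}

It is proved in~\cite{KLRS} that, for every fixed $\varepsilon>0$, whp
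\begin{itemize}
\item $\mathbf{F}=(1+o(1))np$ if $n^{-1}\ll p\ll n^{-2/3}$;
\item $\mathbf{F}=\Theta\big((n\ln(n^2p^3))^{1/3}\big)$ if $2n^{-2/3}\le p\le n^{-1/3-\varepsilon}$;
\item $\mathbf{F}=\Theta(\sqrt{np})$ if $p\ge n^{-1/3}(\ln n)^{8/3}$.
\end{itemize}
In the first range, it is enough to delete an element from each non-trivial solution of $a+b=c+d$. In the second range, a typical element lies in many solutions, and the problem resembles that of finding the independence number of a sparse random graph, which was solved asymptotically by Frieze~\cite{Frieze}. Here, however, the constraints are not random, and even the first moment is not known. Our main result is an analogue of Frieze's theorem.

\begin{theorem}\label{th:size}
Let $n^{-2/3}\ll p\le n^{-7/12}$. Then whp
$$
\mathbf{F}=(1+o(1))k_0,\qquad\text{where}\quad k_0:=\left(\frac{8n\ln(pn^{2/3})}{\sigma}\right)^{1/3}.
$$
\end{theorem}

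On the logarithmic scale, this covers the first quarter of the plateau. For the remaining part we only obtain an explicit upper bound (Remark~\ref{rm:upper}), although we expect the same formula there.

\begin{conjecture}
For every fixed $\varepsilon>0$, if $n^{-2/3}\ll p\le n^{-1/3-\varepsilon}$, then whp $\mathbf{F}=(1+o(1))k_0$.
\end{conjecture}

\subsection{Shape of maximum Sidon subsets}
\label{sc:intro_shape}

Erd\H{o}s and Freud~\cite{EF} proved that Sidon subsets of $[n]$ of size $(1+o(1))\sqrt n$ are equidistributed in $[n]$. This fails for Sidon subsets of a sparse random set. For a non-empty $S\subset[n]$, let $\phi_S$ be the uniform measure on $\{s/n\colon s\in S\}$. We call $S$ \emph{$\delta$-far} if $\dist(\phi_S,\phi_*)\ge\delta$. Since $\sigma<2/3$, the measure $\phi_*$ is not uniform.

\begin{theorem}\label{th:shape}
For every $\delta>0$, there is $\eta>0$ such that, if $n^{-2/3}\ll p\le n^{-7/12}$, then whp no Sidon subset of $[n]_p$ of size at least $(1-\eta)k_0$ is $\delta$-far.
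\end{theorem}

\subsection{Counting Sidon sets}
\label{sc:intro_counting}

Let $Z_k$ be the number of Sidon subsets of $[n]$ of size $k$. Godbole, Janson, Locantore and Rapoport~\cite{GJLR} proved that $Z_k\sim\binom nke^{-k^4/(12n)}$ when $k/n^{1/4}$ tends to a constant. This is a Poisson approximation for the number of solutions of $a+b=c+d$. Non-existence probabilities in the critical regime, whose analogue here is $k=\Theta(n^{1/3})$, were recently studied by Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS} and by Kwan and Pham~\cite{KP}. We need $k\gg n^{1/3}$, where a Poisson-type formula turns out to hold with $\sigma/8$ in place of $1/12$. Set
$$
\mu_k:=\frac{\sigma k^4}{8n},\qquad k_*:=\left(\frac{2n\ln n}{3\sigma}\right)^{1/3}.
$$

\begin{theorem}\label{th:counting}
Let $k=k(n)\gg n^{1/3}$.
\begin{enumerate}
\item If $k\le n^{1/3}\ln n$, then
$$
Z_k\le\binom nk\exp\left(-(1-o(1))\sum_{\ell=1}^k\min\left\{\frac{\sigma\ell^3}{2n},\frac{\ln n}{3}\right\}\right).
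$$
\item For every $\delta>0$, there is $c=c(\delta)>0$ such that, if $k\le k_*$ and $n$ is large, then at most $\binom nke^{-(1+c)\mu_k}$ Sidon subsets of $[n]$ of size $k$ are $\delta$-far.
\item If $k\le(1-\varepsilon)k_*$ for a fixed $\varepsilon>0$, then $Z_k=\binom nke^{-(1+o(1))\mu_k}$.
\end{enumerate}
\end{theorem}

The range in part 3 is best possible up to a factor of $4^{1/3}$. Indeed, as in~\cite{KLRS}, one can take a Sidon set of $k$ residues modulo some $q=O(k^2)$ and lift each residue to $[n]$ arbitrarily. This gives $Z_k\ge\binom nkn^{-(1/3+o(1))k}$ for $k=n^{1/3+o(1)}$, so the formula fails when $k\ge(4^{1/3}+\varepsilon)k_*$.\\

The upper bounds in~\cite{KLRS} apply the method of Kleitman and Winston~\cite{KW} to the constraints $x-y\notin S-S$, where $S$ is the part of the Sidon set chosen so far. To get the right constant, one must also use the constraints $x+y\notin S+S$. These may be vacuous on a large set of candidates, for example if all elements of $S$ are $0$ and all candidates are $1$ modulo $3$. We therefore reveal a random Sidon set in a random order and keep track of entropy, in the spirit of~\cite{KS,KP}. By exchangeability, the law of the next element has nearly the same Fourier transform as the revealed part. This forces both types of constraints to appear with the expected frequency.

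The lower bound comes from a random greedy process in $[n]$. Instead of following its trajectory as in~\cite{BB}, we use martingale weights that are frozen when they grow too fast, a device due to Johansson~\cite{Johansson}.\\

For the second moment, we also need to control how two random Sidon sets overlap.

\begin{lemma}\label{lm:overlap}
Fix $\varepsilon>0$ and let $n^{1/3}\ll k\le(1-\varepsilon)k_*$. There is $\ell\le k$ with $\ell=(1-o(1))k$ such that the following holds. Let $\pi$ be the uniform distribution on Sidon subsets of $[n]$ of size $\ell$, and let $S\sim\pi$. Then whp all $U\subset S$ satisfy
\begin{equation}\label{eq:overlap}
\pi(\{S'\colon U\subset S'\})\le\left(\frac\ell n\right)^{|U|}\exp\left(\frac{|U|}{\ell}\mu_\ell+o(\mu_\ell)\right),
\end{equation}
where the error term depends on neither $S$ nor $U$.
\end{lemma}

We apply this bound through the planting argument of Achlioptas and Coja-Oghlan~\cite{AC}, in the form used by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ} to reprove the spread lemma of~\cite{FKNP}.\\

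Section~\ref{sc:counting} contains the proofs of Theorem~\ref{th:counting} and Lemma~\ref{lm:overlap}. Section~\ref{sc:auxiliary} collects auxiliary statements and does not depend on the other sections. We derive Theorems~\ref{th:size} and~\ref{th:shape} in Section~\ref{sc:random}.

\section{Counting Sidon sets}
\label{sc:counting}

Let $N_k:=k!Z_k$ be the number of ordered Sidon sets of size $k$. Note that $k!\binom nk=(1-o(1))n^k$ for $k\le n^{1/3}\ln n$, and that $k=o(\mu_k)$ for $k\gg n^{1/3}$.

\subsection{Proof of parts 1 and 2 of Theorem~\ref{th:counting}}

For a non-empty family $\cS$ of $\ell$-element sets, let $\partial\cS$ be the family of $(\ell-1)$-element subsets of its members. We call $\cS$ \emph{$\gamma$-rich} if
$$
\ell|\cS|\ge n^{2/3+\gamma}|\partial\cS|.
$$
We write $H$ for the Shannon entropy, with natural logarithms.

\begin{lemma}\label{lm:entropy}
Fix $\gamma>0$. Let $n^{1/3}\le\ell\le n^{1/3}\ln n$, and let $\cS$ be a $\gamma$-rich family of Sidon subsets of $[n]$ of size $\ell$. Let $(x_1,\ldots,x_\ell)$ be a uniformly random ordering of a uniformly random $S\in\cS$. Then, uniformly in $\ell$, $\cS$ and $0\le t<\ell$,
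$$
H_t:=H(x_{t+1}\mid x_1,\ldots,x_t)\le\ln n-\frac{\sigma t^3}{2n}+o\left(\frac{\ell^3}{n}\right).
$$
If all members of $\cS$ are $\delta$-far for a fixed $\delta>0$, then $\sigma$ can be replaced by $\sigma+1/M$, where $M$ is given by part 1 of Lemma~\ref{lm:sigma}.
\end{lemma}

\begin{proof}
Let $S_j=\{x_1,\ldots,x_j\}$, and let $\cF_j$ be the $\sigma$-algebra generated by $x_1,\ldots,x_j$. By exchangeability, $H_j-H_{j+1}$ is the conditional mutual information of $x_{j+1}$ and $x_{j+2}$ given $\cF_j$. In particular, it is non-negative. Since $H_0\le\ln n$, it suffices to prove that
\begin{equation}\label{eq:increment}
H_j-H_{j+1}\ge(\sigma-o(1))\frac{3j^2}{2n}\qquad\text{for}\quad\frac{\ell}{\ln n}\le j\le\ell-\frac{\ell}{\ln n},
\end{equation}
with $\sigma+1/M$ in place of $\sigma$ in the $\delta$-far case. Fix such a $j$.

\paragraph{Conflicts.} Call $(x,y)$ a \emph{conflict} if $x-y$ is a non-zero element of $S_j-S_j$, or if $x+y\in S_j+S_j$. Let $q$ be the conditional probability, given $\cF_j$, that two independent samples from the conditional law of $x_{j+1}$ form a conflict. The pair $(x_{j+1},x_{j+2})$ has the same conditional marginals and is never a conflict, because $S$ is a Sidon set. A distribution supported on an event of probability $1-q$ has relative entropy at least $-\ln(1-q)\ge q$. Hence
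\begin{equation}\label{eq:information}
H_j-H_{j+1}\ge\E q.
\end{equation}

\paragraph{Light elements.} Set $\kappa=n^{-2/3-\gamma/2}$. Call $x\in S$ \emph{light} if $S\setminus\{x\}$ is contained in at least $1/\kappa$ members of $\cS$. There are at most $|\partial\cS|/\kappa\le n^{-\gamma/2}\ell|\cS|$ pairs $(S,x)$ in which $x$ is not light. So each $x_i$ is light with probability at least $1-n^{-\gamma/2}$. Define
$$
\nu(x)=\Pb(x_{j+1}=x,\ x\text{ is light}\mid\cF_j),\qquad m(x)=\Pb(x\in S_j,\ x\text{ is light}\mid\cF_j).
$$
Then $0\le m\le1_{S_j}$ and $1-n^{-\gamma/2}\le\E\|\nu\|_1\le1$. In the definition of $\nu$, we may replace $x_{j+1}$ by $x_\ell$. Given $\cF_{\ell-1}$, the element $x_\ell$ is uniform among the extensions of $S_{\ell-1}$, and it is light only if there are at least $1/\kappa$ of them. Therefore
$$
\|\nu\|_2^2\le\|\nu\|_\infty\le\kappa.
$$

Let $\rho=\|\widehat m-j\widehat\nu\|_\infty$. Put $z_i(\xi)=e^{2\pi\mathrm{i}\xi x_i}$ if $x_i$ is light, and $z_i(\xi)=0$ otherwise. Let
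$$
\Phi=\sum_{i\le j}z_i-\frac j\ell\sum_{i\le\ell}z_i.
$$
Since $\widehat m=\sum_{i\le j}\E(z_i\mid\cF_j)$ and $\widehat\nu=\E(z_i\mid\cF_j)$ for each $i>j$, we have
$$
\widehat m-j\widehat\nu=\frac{\ell}{\ell-j}\,\E(\Phi\mid\cF_j).
$$
The light elements are determined by the unordered set $S$. So, given $S$, Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} gives $|\Phi(\xi)|\le\sqrt\ell\ln n$ with probability $1-e^{-\Omega(\ln^2n)}$ for each $\xi$. By Claim~\ref{cl:net} and the trivial bound $|\Phi|\le2\ell$, we get $\E\|\Phi\|_\infty^4=\tO(\ell^2)$. Jensen's inequality now yields
\begin{equation}\label{eq:rho}
\E\rho^4=\tO(n^{2/3}),\qquad\E\rho^2=\tO(n^{1/3}).
\end{equation}

\paragraph{Counting conflicts.} Let $u(z)=(m*\tilde m)(z)$ for $z\ne0$, let $u(0)=0$, and let $v=\frac12m*m$. As $S_j$ is a Sidon set, both $u$ and $v$ take values in $[0,1]$. The expression $1-(1-u(x-y))(1-v(x+y))$ is thus at most $1$, and it vanishes unless $(x,y)$ is a conflict. Consequently,
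\begin{equation}\label{eq:q}
q\ge\sum_{x,y}\nu(x)\nu(y)\big(u(x-y)+v(x+y)-u(x-y)v(x+y)\big).
\end{equation}
By Parseval's identity,
\begin{align*}
\sum_{x,y}\nu(x)\nu(y)u(x-y)&=\int_0^1|\widehat\nu|^2|\widehat m|^2-\|m\|_2^2\|\nu\|_2^2\ge\int_0^1|\widehat\nu|^2|\widehat m|^2-j\kappa,\\
\sum_{x,y}\nu(x)\nu(y)v(x+y)&=\frac12\int_0^1\widehat\nu^{\,2}\,\overline{\widehat m}^{\,2}.
\end{align*}
Let $a=\|\nu*\nu\|_2=\|\widehat\nu\|_4^2$ and $b=\|\widehat\nu\cdot(\widehat m-j\widehat\nu)\|_2\le\rho\sqrt\kappa$. Substitute $\widehat m=j\widehat\nu+(\widehat m-j\widehat\nu)$ and apply the Cauchy--Schwarz inequality. Each of the two integrals is then at least
$$
j^2a^2-2jab-b^2\ge\left(1-\frac1{\ln n}\right)j^2a^2-(1+\ln n)\rho^2\kappa.
$$
For the last term in~\eqref{eq:q}, we use $\nu(y)\le\kappa$ and $u*v\le\frac12m*\tilde m*m*m$:
\begin{align*}
\sum_{x,y}\nu(x)\nu(y)u(x-y)v(x+y)&\le\kappa\sum_x\nu(x)(u*v)(2x)\\
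&\le\frac\kappa2\int_0^1|\widehat m(\xi)|^4|\widehat\nu(2\xi)|\,d\xi\le4\kappa j^4a^2+4\rho^4\kappa^{3/2}.
\end{align*}
The last step uses $|\widehat m|^4\le8j^4|\widehat\nu|^4+8\rho^4$, together with $|\widehat\nu|\le1$ and $\|\widehat\nu\|_1\le\sqrt\kappa$. Now $\kappa j^2=o(1)$. By~\eqref{eq:rho}, each of $j\kappa$, $\kappa\E\rho^2$ and $\kappa^{3/2}\E\rho^4$ is $\tO(n^{-1/3-\gamma/2})$. Since $j^2/n\ge n^{-1/3}/\ln^2n$, we conclude that
\begin{equation}\label{eq:Eq}
\E q\ge\left(\frac32-o(1)\right)j^2\,\E a^2-o\left(\frac{j^2}{n}\right).
\end{equation}
By part 2 of Lemma~\ref{lm:sigma} and Jensen's inequality, $n\E a^2\ge\sigma(\E\|\nu\|_1)^4=\sigma-o(1)$. Together with~\eqref{eq:information} and~\eqref{eq:Eq}, this proves~\eqref{eq:increment}.

\paragraph{Far families.} We have
$$
\left\|\widehat\nu-\frac{\widehat{1_S}}{\ell}\right\|_\infty\le\frac\rho j+\frac{\|1_{S_j}-m\|_1}{j}+\left\|\frac{\widehat{1_{S_j}}}{j}-\frac{\widehat{1_S}}{\ell}\right\|_\infty.
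$$
The first term has expectation $o(1)$ by~\eqref{eq:rho}. The second has expectation at most $n^{-\gamma/2}$. The third has expectation $\tO(\sqrt\ell/j)=o(1)$, by the argument used for $\Phi$. Since $\widehat{1_S}(\theta/n)/\ell=\widehat{\phi_S}(\theta)$ and all these transforms are bounded by $1$,
$$
n\E a^2\ge\E\int_{-M}^M|\widehat\nu(\theta/n)|^4d\theta\ge\E Q_M(\phi_S)-o(1)\ge\sigma+\frac1M-o(1).
$$
Substituting this into~\eqref{eq:Eq} completes the proof.
\end{proof}

In the setting of Lemma~\ref{lm:entropy}, the chain rule gives $\ln(\ell!|\cS|)\le\ln((\ell-1)!|\partial\cS|)+H_{\ell-1}$. Hence \emph{every} non-empty family $\cS$ of Sidon subsets of $[n]$ of size $\ell\in[n^{1/3},n^{1/3}\ln n]$, rich or not, satisfies
\begin{equation}\label{eq:ratio}
\ln\frac{\ell|\cS|}{|\partial\cS|}\le\ln n-\min\left\{(\sigma-o(1))\frac{\ell^3}{2n},\ \left(\frac13-\gamma\right)\ln n\right\}.
\end{equation}
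Again, $\sigma$ can be replaced by $\sigma+1/M$ if all members are $\delta$-far.

Given a non-empty family $\cS_k$ of Sidon sets of size $k$, define $\cS_{\ell-1}=\partial\cS_\ell$ for $\ell\le k$. Then
\begin{equation}\label{eq:product}
k!|\cS_k|=\prod_{\ell=1}^k\frac{\ell|\cS_\ell|}{|\cS_{\ell-1}|}.
\end{equation}
Bound the factors with $\ell<n^{1/3}$ by $n$, and the others by~\eqref{eq:ratio}. The omitted terms of the sum in part 1 contribute $O(n^{1/3})$, which is negligible. As $\gamma$ is arbitrary, part 1 follows. The same calculation shows that, for $n^{1/3}\ll k\le k_*$,
\begin{equation}\label{eq:uniform_upper}
\ln N_j\le j\ln n-\mu_j+o(\mu_k)\qquad\text{uniformly in }j\le k.
\end{equation}

For part 2, we may assume $\delta\le1$. Let $\cS_k$ be the family of $\delta$-far Sidon sets of size $k$. Deleting a fraction $\eta$ of a set $S$ moves $\phi_S$ by at most $\eta$. Thus, for $(1-\delta/2)k\le\ell\le(1-\delta/4)k$, all members of $\cS_\ell$ are $\delta/2$-far. For these $\ell$, we also have $\sigma\ell^3/(2n)\le(1-\delta/4)^3(\ln n)/3$. So, for all small $\gamma$, the minimum in the improved version of~\eqref{eq:ratio} is at least $(1+c')\sigma\ell^3/(2n)$, where $c'>0$ depends only on $\delta$. For all other $\ell\in[n^{1/3},k]$, the minimum is at least $(1-3\gamma-o(1))\sigma\ell^3/(2n)$. The first range of $\ell$ accounts for a fixed positive proportion of $\sum_{\ell\le k}\sigma\ell^3/(2n)=(1+o(1))\mu_k$. Choosing $\gamma$ small in terms of $\delta$, we obtain part 2 from~\eqref{eq:product}.

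\subsection{Proof of part 3 of Theorem~\ref{th:counting}}

In view of part 1, only the lower bound is needed. Fix $\sigma'>\sigma$ close to $\sigma$, fix a small $\eta>0$, and set $T=\lceil(1+\eta)k\rceil$. Since $k\le(1-\varepsilon)k_*$, there is a fixed $\gamma>0$ such that
\begin{equation}\label{eq:T}
\frac{\sigma'T^3}{2n}\le\left(\frac13-\gamma\right)\ln n.
\end{equation}
Take $f$ and $B$ from part 3 of Lemma~\ref{lm:sigma}, and put
$$
\theta_t=\frac{3\sigma't^2}{2n},\qquad\Delta=n^{-1/3}\ln n,\qquad\beta=n^{-1/6}\ln^3n.
$$
By~\eqref{eq:T}, we have $T=O((n\ln n)^{1/3})$, so $\theta_T\le\Delta/2$ for large $n$.

\paragraph{The process.} At time $t$, we have weights $w_t\colon[n]\to[0,\infty)$, a Sidon set $S_t$, and a set $A_t$ of \emph{active} elements. Every active $x$ lies outside $S_t$, and $S_t\cup\{x\}$ is a Sidon set. We also record the function $Y_t$ that counts how many times each element has been picked. Initially, $w_0=f$, $S_0=\emptyset$, $Y_0=0$, and $A_0$ is the support of $f$.

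For $t=0,\ldots,T-1$, the process first checks that
\begin{equation}\label{eq:running}
\|\widehat{w_t}-\widehat f\|_\infty\le\beta\qquad\text{and}\qquad\|\widehat{Y_t}-t\widehat f\|_\infty\le3T\beta.
\end{equation}
If this fails, the process \emph{stops}, and nothing changes afterwards. Otherwise, let $\pi_t=w_t/\|w_t\|_1$. Note that~\eqref{eq:running} implies $|\|w_t\|_1-1|\le\beta$ and $\|\widehat{\pi_t}-\widehat f\|_\infty\le2\beta$.

Two active elements $x,y$ are \emph{adjacent} if $x=y$ or $S_t\cup\{x,y\}$ is not a Sidon set. For an active $x$, let $d_t(x)$ be the $\pi_t$-measure of the set of active elements adjacent to $x$. Call $x$ \emph{acceptable} if it is active and $d_t(x)\le\Delta$. Let $q_t(x)\le d_t(x)$ be the $\pi_t$-measure of the set of acceptable elements adjacent to $x$. Define the \emph{excess} $r_t(x)=\max\{d_t(x)-\theta_t,0\}$ for active $x$. We set $r_t(x)=0$ if $x$ is inactive or the process has stopped. Step $t$ is as follows.
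\begin{enumerate}
\item Pick $y_t$ according to $\pi_t$. If $y_t$ is acceptable, \emph{accept} it and set $S_{t+1}=S_t\cup\{y_t\}$. Otherwise, \emph{reject} it and set $S_{t+1}=S_t$.
\item For an active $x$, set $w_{t+1}(x)=0$ if $y_t$ is accepted and adjacent to $x$, and $w_{t+1}(x)=w_t(x)/(1-q_t(x))$ otherwise. The weights of inactive elements do not change.
\item Let $A_{t+1}$ consist of those $x\in A_t$ with $w_{t+1}(x)>0$ and $\sum_{s\le t}r_s(x)\le1$.
\end{enumerate}
These rules preserve the required properties of $S_t$ and $A_t$, and $w_t(x)$ is a martingale for each $x$. Observe that active $x$ and $y$ can be adjacent only if
\begin{equation}\label{eq:adjacent}
x-y\in S_t-S_t,\quad x+y\in S_t+S_t,\quad2x-y\in S_t,\quad2y-x\in S_t,\quad\text{or}\quad x=y.
\end{equation}

\begin{claim}\label{cl:weights}
As long as the process runs, $w_t\le f\cdot\exp(\sigma't^3/(2n)+3)$, and $d_t\le n^{-\gamma/2}$ on $A_t$. In particular, $q_t\le1/2$ and $\|\pi_t\|_\infty=O(n^{-2/3-\gamma})$.
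\end{claim}

\begin{proof}
We use induction on $t$. The bound on $w_t$ and~\eqref{eq:T} give $\|\pi_t\|_\infty=O(n^{-2/3-\gamma})$. By~\eqref{eq:adjacent}, each element has $O(T^2)$ neighbours, so $d_t=\tO(n^{-\gamma})$. If $x\in A_t$, then $x$ was active at all earlier times, and
$$
\sum_{s\le t}q_s(x)\le\sum_{s<t}\big(\theta_s+r_s(x)\big)+d_t(x)\le\frac{\sigma't^3}{2n}+2.
$$
Since $-\ln(1-q_s(x))\le(1+2n^{-\gamma/2})q_s(x)$ and $t^3/n=O(\ln n)$, this gives the bound on $w_{t+1}(x)$. The other weights do not change.
\end{proof}

\begin{claim}\label{cl:running}
Whp the process does not stop.
\end{claim}

\begin{proof}
Adjacency is symmetric, so $\sum_{x\in A_t}\pi_t(x)q_t(x)$ equals the sum of $\pi_t(y)d_t(y)$ over acceptable $y$, which is at most $\Delta$. The elements whose weight drops to $0$ at step $t$ have total $\pi_t$-measure at most $\Delta$ as well. Therefore
$$
\|w_{t+1}-w_t\|_1\le\|w_t\|_1(\Delta+2\Delta)\le4\Delta.
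$$
Apply Azuma's inequality to the real and imaginary parts of the martingale $\widehat{w_t}(\xi)$, and then use Claim~\ref{cl:net}. Whp, for all $t$,
$$
\|\widehat{w_t}-\widehat f\|_\infty=O(\Delta\sqrt T\ln n)=o(\beta).
$$
In the same way, whp the martingale $\widehat{Y_t}-\sum_{s<t}\widehat{\pi_s}$ has supremum norm $O(\sqrt T\ln n)=o(T\beta)$ up to and including the stopping time. Before that time, $\|\widehat{\pi_s}-\widehat f\|_\infty\le2\beta$. So, on these two events, there is no first time at which~\eqref{eq:running} fails.
\end{proof}

\begin{claim}\label{cl:excess}
As long as the process runs, $\sum_x\pi_t(x)r_t(x)\le n^{-1/3-\gamma/3}$.
\end{claim}

\begin{proof}
We omit the index $t$ from $\pi_t$ and $Y_t$. Let $G=\pi*Y*\tilde Y+\frac12\tilde\pi*Y*Y$. Since $1_{S_t}\le Y$, it follows from~\eqref{eq:adjacent} that every active $x$ satisfies
$$
d_t(x)\le G(x)+O(T\|\pi\|_\infty).
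$$
Here the error term accounts for the last three cases in~\eqref{eq:adjacent} and for the cases $x+y=2s$ with $s\in S_t$. Let $G_0=\frac32t^2f*f*\tilde f$. Then $G_0\le\theta_t$ on $A_t$, by the choice of $f$. We have $\widehat Y=t\widehat f+O(T\beta)$, $\widehat\pi=\widehat f+O(\beta)$ and $|\widehat\pi|,|\widehat f|\le1$. Hence
$$
\widehat G-\widehat{G_0}=\widehat\pi|\widehat Y|^2+\frac12\overline{\widehat\pi}\,\widehat Y^2-\frac32t^2\widehat f|\widehat f|^2=O\big(T^2\beta|\widehat f|+T^2\beta^2|\widehat\pi|\big).
$$
By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{align*}
\sum_x\pi(x)r_t(x)&\le\|\pi\|_2\|G-G_0\|_2+O(T\|\pi\|_\infty)\\
&=O\big(T^2\beta\|f\|_2\|\pi\|_2+T^2\beta^2\|\pi\|_2^2+T\|\pi\|_\infty\big).
\end{align*}
Since $\|f\|_2^2\le B/n$ and $\|\pi\|_2^2\le\|\pi\|_\infty=O(n^{-2/3-\gamma})$, the right-hand side is $\tO(n^{-1/3-\gamma/2})$.
\end{proof}

\paragraph{Rejections.} An active element that is not acceptable has excess at least $\Delta/2$. By Claim~\ref{cl:excess}, such an element is picked at step $t$ with probability $o(1)$. An inactive element of positive weight satisfies $\sum_{s<t}r_s(x)>1$. So, by the martingale property and Claim~\ref{cl:excess},
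$$
\E\sum_{x\notin A_t}w_t(x)\le\sum_{s<t}\sum_x\E\big(w_t(x)r_s(x)\big)=\sum_{s<t}\sum_x\E\big(w_s(x)r_s(x)\big)\le2Tn^{-1/3-\gamma/3}=o(1).
$$
The expected number of rejections is therefore $o(T)$. Together with Claim~\ref{cl:running} and Markov's inequality, this shows that whp at least $k$ elements are accepted.

\paragraph{Counting.} The first $k$ accepted elements form an ordered Sidon set, and there are at most $2^T$ choices for the steps at which they are picked. By Claim~\ref{cl:weights}, the probability of picking $k$ given elements at $k$ given steps is at most
$$
\left(\frac{2e^3B}{n}\right)^k\exp\left(\sum_{t<T}\frac{\sigma't^3}{2n}\right)\le\left(\frac{2e^3B}{n}\right)^k\exp\left(\frac{\sigma'T^4}{8n}\right).
$$
A union bound gives $\ln N_k\ge k\ln n-\sigma'T^4/(8n)-O(k)$. Since $k=o(\mu_k)$, and both $\sigma'-\sigma$ and $\eta$ can be arbitrarily small, we get
\begin{equation}\label{eq:lower}
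\ln N_k\ge k\ln n-(1+o(1))\mu_k.
\end{equation}
This proves part 3.

\subsection{Proof of Lemma~\ref{lm:overlap}}

We may assume $\varepsilon<1$. Let $\gamma=\varepsilon/6$, so that $\sigma k^3/(2n)\le(1/3-2\gamma)\ln n$. Let $\ell\le k$ be the largest integer with $N_\ell\ge n^{2/3+\gamma}N_{\ell-1}$. It exists because $N_1=nN_0$. The family of all Sidon subsets of $[n]$ of size $\ell$ is then $\gamma$-rich. Moreover, $N_k\le N_\ell\,n^{(2/3+\gamma)(k-\ell)}$. Comparing this with~\eqref{eq:uniform_upper} and~\eqref{eq:lower}, we get
$$
\mu_k+o(\mu_k)\ge\mu_\ell+(k-\ell)\left(\frac13-\gamma\right)\ln n\ge\mu_k+(k-\ell)\gamma\ln n,
$$
where we used $\mu_k-\mu_\ell\le(k-\ell)\sigma k^3/(2n)$. As $\mu_k\le k\ln n$, it follows that $\ell=(1-o(1))k$.

Write $\mu=\mu_\ell$, and let $(x_1,\ldots,x_\ell)$ be a uniformly random ordering of $S\sim\pi$. For a set $U$, let $n^{-|U|}e^{\lambda(U)}$ be the probability that $(x_1,\ldots,x_{|U|})$ equals a given ordering of $U$. Then
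$$
\pi(\{S'\colon U\subset S'\})\le(\ell/n)^{|U|}e^{\lambda(U)}.
$$
Let $U_*$ maximise $\lambda(U)-|U|\mu/\ell$ over $U\subset S$, with ties broken by a fixed rule. The maximum is non-negative, because $\lambda(\emptyset)=0$. By Markov's inequality, it suffices to prove that
\begin{equation}\label{eq:goal}
\E\lambda(U_*)\le\frac{\E|U_*|}{\ell}\,\mu+o(\mu).
\end{equation}
For $I\subset[\ell]$, put $\lambda_I=\lambda(\{x_i\colon i\in I\})$. We need three estimates.

First, by Lemma~\ref{lm:entropy} and~\eqref{eq:lower} applied to $\ell$, every $t\le\ell$ satisfies
\begin{equation}\label{eq:prefix}
\E\lambda_{[t]}=t\ln n-H(x_1,\ldots,x_t)=(\ell\ln n-\ln N_\ell)-\sum_{j=t}^{\ell-1}(\ln n-H_j)\le\mu_t+o(\mu).
\end{equation}

Secondly, for each fixed $I$, \eqref{eq:uniform_upper} gives $\E e^{-\lambda_I}\le N_{|I|}n^{-|I|}\le e^{-\mu_{|I|}+o(\mu)}$. Let $R_1=\max_I(\mu_{|I|}-\lambda_I)$. By Jensen's inequality,
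$$
\E R_1\le\ln\sum_I\E e^{\mu_{|I|}-\lambda_I}\le\ell\ln2+o(\mu)=o(\mu).
$$

Thirdly, let $P_I$ be the law of $(x_i)_{i\in I}$. For fixed $I$ and $I'$,
$$
\E e^{\lambda_I+\lambda_{I'}-\lambda_{I\cup I'}-\lambda_{I\cap I'}}=\sum_{z\colon P_{I\cup I'}(z)>0}\frac{P_I(z_I)P_{I'}(z_{I'})}{P_{I\cap I'}(z_{I\cap I'})}\le1.
$$
So $R_2=\max_{I,I'}(\lambda_I+\lambda_{I'}-\lambda_{I\cup I'}-\lambda_{I\cap I'})$ satisfies $\E R_2\le\ell\ln4=o(\mu)$.

Now fix a large integer $J$, and let $t_i=\lfloor i\ell/J\rfloor$. Let $I$ be the set of positions occupied by $U_*$, and let $I_i=I\cap(t_{i-1},t_i]$. The sets $I\cap[t_i]$ and $[t_i]\setminus I_i$ have union $[t_i]$ and intersection $I\cap[t_{i-1}]$. Hence
\begin{align*}
\lambda_{I\cap[t_i]}-\lambda_{I\cap[t_{i-1}]}&\le\lambda_{[t_i]}-\lambda_{[t_i]\setminus I_i}+R_2\\
&\le\lambda_{[t_i]}-\mu_{t_i-|I_i|}+R_1+R_2\le\lambda_{[t_i]}-\mu_{t_i}+|I_i|\frac{\sigma t_i^3}{2n}+R_1+R_2.
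\end{align*}
The set $U_*$ depends only on the unordered set $S$, so $\E|I_i|=(t_i-t_{i-1})\E|U_*|/\ell$. Summing over $i\le J$ and using~\eqref{eq:prefix}, we obtain
$$
\E\lambda(U_*)\le\frac{\E|U_*|}{\ell}\sum_{i=1}^J(t_i-t_{i-1})\frac{\sigma t_i^3}{2n}+o(\mu)\le\frac{\E|U_*|}{\ell}\,\mu+O\left(\frac\mu J\right)+o(\mu).
$$
Since $J$ is arbitrary, this proves~\eqref{eq:goal} and the lemma.

\section{Auxiliary claims}
\label{sc:auxiliary}

\subsection{Proof of Lemma~\ref{lm:sigma}}

\paragraph{Part 1.} Let $X$ have law $\phi$, and let $V$ be uniform on $[0,1]$ and independent of $X$. For $\eta>0$, the law of $(X+\eta V)/(1+\eta)$ has a density on $[0,1]$, and its value of $Q_\infty$ is at most $(1+\eta)Q_\infty(\phi)$. So $\sigma$ is also the infimum of $Q_\infty$ over all probability measures on $[0,1]$.

These measures form a compact space, on which each $Q_M$ with finite $M$ is continuous. Hence $Q_\infty=\sup_MQ_M$ is lower semicontinuous and attains its minimum. The minimiser is unique, since $z\mapsto|z|^4$ is strictly convex and a measure is determined by its Fourier transform. Finally, the open sets $\{\phi\colon Q_M(\phi)>\sigma+1/M\}$, $M\in\mathbb{N}$, are increasing and cover the compact set $\{\phi\colon\dist(\phi,\phi_*)\ge\delta\}$. Thus one of them contains it.

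\paragraph{Part 2.} We may assume $\|g\|_1=1$. Let $\psi_g$ be the density that equals $ng(x)$ on $((x-1)/n,x/n]$. The function $\psi_g*\psi_g$ takes the value $n(g*g)(s+1)$ at $s/n$ for every integer $s$, and it is linear between these points. By convexity,
$$
\sigma\le\|\psi_g*\psi_g\|_2^2\le\frac1n\sum_s\big((\psi_g*\psi_g)(s/n)\big)^2=n\|g*g\|_2^2.
$$

\paragraph{Part 3.} Fix $\varepsilon\in(0,1/3]$ with $(\sigma+\varepsilon)/(1-\varepsilon)^3\le\sigma'$. By truncating and normalising a nearly optimal density, we find a bounded density $\psi$ with $\|\psi*\psi\|_2^2<\sigma+\varepsilon^3/2$. Let $f_0(x)$ be the integral of $\psi$ over $((x-1)/n,x/n]$. Then $\psi_{f_0}\to\psi$ in $L^2$, so $\psi_{f_0}*\psi_{f_0}$ converges uniformly to the continuous function $\psi*\psi$. Considering Riemann sums, we get $n\|f_0*f_0\|_2^2\le\sigma+\varepsilon^3/2$ for large $n$.

Let $A=\{x\in[n]\colon n(f_0*f_0*\tilde f_0)(x)>\sigma+\varepsilon\}$ and $\alpha=\sum_{x\in A}f_0(x)$. Put $g=f_0\cdot(1-\frac\varepsilon41_A)$. Recall that $\|g*g\|_2^2$ is the sum of $g(a)g(b)g(c)g(d)$ over solutions of $a+b=c+d$. If $r\le4$ of the four entries lie in $A$, then replacing $f_0$ by $g$ multiplies the corresponding term by
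$$
\left(1-\frac\varepsilon4\right)^r\le1-\frac{\varepsilon r}4\left(1-\frac{3\varepsilon}8\right).
$$
By part 2 and the definition of $A$,
$$
\sigma(1-\varepsilon\alpha)\le n\|g*g\|_2^2\le\sigma+\frac{\varepsilon^3}2-\varepsilon\left(1-\frac{3\varepsilon}8\right)(\sigma+\varepsilon)\alpha.
$$
Since $\sigma+\varepsilon\le1$, we have $(1-3\varepsilon/8)(\sigma+\varepsilon)\ge\sigma+\varepsilon/2$, and so $\alpha\le\varepsilon$. The vector $f=f_01_{[n]\setminus A}/(1-\alpha)$ has the required properties, with $B=2\|\psi\|_\infty$.

\subsection{Maximum of a random trigonometric polynomial}

\begin{claim}\label{cl:net}
Let $g$ be a random function on $[n]$ with $\|g\|_1\le n$. If $\Pb(|\widehat g(\xi)|>a)\le e^{-\Omega(\ln^2n)}$ uniformly in $\xi$, then $\Pb(\|\widehat g\|_\infty>a+1/n)\le e^{-\Omega(\ln^2n)}$.
\end{claim}

\begin{proof}
The derivative of $\widehat g$ is at most $2\pi n^2$ in absolute value. So it is enough to take a union bound over the points $s/n^4$ with $s\in[n^4]$.
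\end{proof}

\section{Sidon subsets of random sets}
\label{sc:random}

Let $n^{-2/3}\ll p\le n^{-7/12}$ and $\omega:=pn^{2/3}\to\infty$. Then $n^{1/3}\ll k_0\le k_*$. For every $k\ge en^{1/3}$,
\begin{equation}\label{eq:basic}
\frac{\mu_k}{k}=\left(\frac k{k_0}\right)^3\ln\omega\qquad\text{and}\qquad\binom nkp^k\le\left(\frac{enp}k\right)^k\le\omega^k.
\end{equation}

\subsection{Expectation}

\begin{claim}\label{cl:upper}
For every fixed $\varepsilon>0$, whp $\mathbf{F}<(1+\varepsilon)k_0$.
\end{claim}

\begin{proof}
Let $k=\lceil(1+\varepsilon)k_0\rceil$. In part 1 of Theorem~\ref{th:counting}, the summand equals $\sigma\ell^3/(2n)$ for $\ell\le k_0$, and it is at least $\sigma k_0^3/(2n)=4\ln\omega$ for $\ell>k_0$. So the sum is at least $(1+4\varepsilon-o(1))k_0\ln\omega$. By~\eqref{eq:basic}, the expected number of Sidon subsets of $[n]_p$ of size $k$ is
$$
Z_kp^k\le\omega^{-(3\varepsilon-o(1))k_0}=o(1).
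$$
The claim follows from Markov's inequality.
\end{proof}

\begin{remark}\label{rm:upper}
For $k_*\le k=O(k_*)$, the same sum equals $(1+o(1))(k-3k_*/4)(\ln n)/3$. Hence, if $p=n^{-2/3+\alpha}$ with a fixed $\alpha\in[1/12,1/3)$, then whp $\mathbf{F}\le(3+o(1))k_*/(4-12\alpha)$. The conjectured value is $k_0=(12\alpha)^{1/3}k_*$.
\end{remark}

\subsection{Second moment}

\begin{claim}\label{cl:lower}
For every fixed $\varepsilon\in(0,1)$, whp $\mathbf{F}\ge(1-2\varepsilon)k_0$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lm:overlap} with $k=\lfloor(1-\varepsilon)k_0\rfloor$, and take the resulting $\ell$ and $\pi$. For $V\subset[n]$, let
$$
X(V)=p^{-\ell}\sum_{S'\subset V}\pi(S').
$$
This is the number of Sidon subsets of $V$ of size $\ell$, divided by their expected number in $[n]_p$. Let $W=[n]_p$, and let $S\sim\pi$ be independent of $W$. For every $V$,
$$
\Pb(W\cup S=V)=\sum_{S'\subset V}\pi(S')p^{|V|-\ell}(1-p)^{n-|V|}=X(V)\,\Pb(W=V).
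$$
Summing over all $V$ with $X(V)\le1/\ell$, we see that whp $X(W\cup S)>1/\ell$.

Let $X'$ be the contribution to $X(W\cup S)$ of the sets $S'$ with $|S'\cap S|\ge\varepsilon\ell$. Then
$$
\E(X'\mid S)=\sum_{S'\colon|S'\cap S|\ge\varepsilon\ell}\pi(S')p^{-|S'\cap S|}\le\sum_{U\subset S\colon|U|\ge\varepsilon\ell}p^{-|U|}\pi(\{S'\colon U\subset S'\}).
$$
We have $\ell/(np)=\omega^{-1+o(1)}$, and $\mu_\ell/\ell\le(1-\varepsilon)\ln\omega$ by~\eqref{eq:basic}. So, if $S$ satisfies~\eqref{eq:overlap} for all $U\subset S$, then
$$
\E(X'\mid S)\le2^\ell\omega^{-\varepsilon^2\ell+o(\ell)}\le e^{-\ell}
$$
for large $n$. By Lemma~\ref{lm:overlap} and Markov's inequality, whp $X'<1/\ell<X(W\cup S)$.

In that case, $W\cup S$ contains a Sidon set $S'$ of size $\ell$ with $|S'\cap S|<\varepsilon\ell$. The set $S'\setminus S$ is a Sidon subset of $W$ of size at least
$$
(1-\varepsilon)\ell=\big((1-\varepsilon)^2-o(1)\big)k_0\ge(1-2\varepsilon)k_0.\qedhere
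$$
\end{proof}

\subsection{Proofs of Theorems~\ref{th:size} and~\ref{th:shape}}

Theorem~\ref{th:size} follows from Claims~\ref{cl:upper} and~\ref{cl:lower}, since $\varepsilon$ is arbitrary.

For Theorem~\ref{th:shape}, let $c=c(\delta/2)$ be given by part 2 of Theorem~\ref{th:counting}. Choose $0<\eta\le\delta/4$ with $(1+c)(1-\eta)^3>1$, and put $k=\lceil(1-\eta)k_0\rceil$. By~\eqref{eq:basic}, the expected number of $\delta/2$-far Sidon subsets of $[n]_p$ of size $k$ is at most
$$
\binom nkp^ke^{-(1+c)\mu_k}\le\omega^{k(1-(1+c)(1-\eta)^3)}=o(1).
$$
So whp there are no such subsets. By Claim~\ref{cl:upper}, we may also assume that $\mathbf{F}<(1+\eta)k_0$. Suppose that a Sidon subset of $[n]_p$ of size at least $(1-\eta)k_0$ is $\delta$-far. Deleting at most a fraction $2\eta\le\delta/2$ of its elements leaves a $\delta/2$-far Sidon set of size $k$, which is a contradiction. This proves Theorem~\ref{th:shape}.

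\end{document}
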